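\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newenvironment{parts}
  {\begin{list}{}{\setlength{\labelwidth}{2em}\setlength{\labelsep}{.5em}%
   \setlength{\leftmargin}{2.5em}\setlength{\itemsep}{0pt}}}
  {\end{list}}
\newcommand{\Part}[1]{\item[\upshape#1]}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
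\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gP}{\mathfrak{P}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\PrePer}{\operatorname{PrePer}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dens}{\overline{\operatorname{dens}}}

\begin{document}
\allowdisplaybreaks

\title[Preperiodic Points in Almost Every Degree]
      {Rational Preperiodic Points of $z^d+c$ in Almost Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a number field. We determine the $K$-rational preperiodic
points of $z^d+c$ for every $c\in K$ and every $d$ in a set of
density~$1$. Apart from an explicit finite set of $c$ that does not
depend on~$d$, either there are no such points, or they are the
$K$-rational preimages of a single fixed point. In particular, Hutz's
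conjecture on the preperiodic points of $z^d+c$ over~$\mathbb{Q}$ is
true for almost all even~$d$. Earlier proofs of this classification
assume the $abc$ conjecture; ours is unconditional.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{section:introduction}

Our aim in this paper is to find all of the rational preperiodic
points of the polynomials
\[
  f_{d,c}(z):=z^d+c
\]
over a given number field~$K$, for almost every degree~$d$. We write
$\PrePer(f_{d,c},K)$ for the set of points of~$K$ having finite forward
orbit.\footnote{The fixed point at infinity is not included unless we
explicitly work in~$\PP^1$.} The uniform boundedness conjecture of
Morton and Silverman~\cite{MS} predicts that for each~$d$, the size of
this set is bounded independently of~$c\in K$. For $d\ge4$ this was
recently proven by Zhang~\cite{Zhang}, with a bound that depends
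on~$d$. One expects much more, namely that there is a short list of
possibilities that serves for all degrees at once. Over~$\QQ$ the odd
degrees are understood, and for the even degrees we have the following
conjecture.

\begin{conjecture}[Hutz {\cite[Conjecture~1a]{Hutz}}]
\label{conjecture:hutz}
Let $d\ge4$ be even, and let $c\in\QQ$. Then $f_{d,c}$ has no rational
point of exact period greater than~$2$, and it has at most~$4$
preperiodic points in~$\PP^1(\QQ)$.
\end{conjecture}

There are two easy ways to produce preperiodic points. First, if
$c=y-y^d$ with $y\in K$, then~$y$ is fixed, and $\zeta y$ maps to~$y$
whenever $\zeta^d=1$. Second, there are a few values of~$c$ that have
orbits made up of~$0$ and roots of unity. For example, if~$d$ is even,
then $z^d-1$ sends $1\mapsto0\mapsto-1\mapsto0$. To account for
examples of the second sort, we let~$\mu_K$ be the group of roots of
unity in~$K$, and we define finite sets
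\[
  U_K:=\mu_K\cup\{0\}
  \quad\text{and}\quad
  \Ecal_K:=\{\alpha-\beta:\alpha,\beta\in U_K\}.
\]
Our main result says that in almost every degree, nothing else can
happen.

\begin{theorem}
\label{theorem:main}
Let $K$ be a number field. There is a set~$\Dcal_K$ of integers
$d\ge2$ having natural density~$1$ such that the following hold for
every $d\in\Dcal_K$ and every $c\in K$\textup:
\begin{parts}
\Part{(a)}
If $c\notin\Ecal_K$, then either $\PrePer(f_{d,c},K)=\emptyset$, or else
$f_{d,c}$ has exactly one periodic point $y\in K$, in which case
\[
  c=y-y^d\quad\text{and}\quad
  \PrePer(f_{d,c},K)=\{\zeta y:\zeta\in\mu_K,\ \zeta^d=1\}.
\]
\Part{(b)}
If $c\in\Ecal_K$, then $\PrePer(f_{d,c},K)\subseteq U_K$.
\Part{(c)}
We have $\#\PrePer(f_{d,c},K)\le\#\mu_K+1$, with equality if $c=0$.
\Part{(d)}
If $c\ne0$, then every cycle of~$f_{d,c}$ in~$K$ has length at most~$3$.
\end{parts}
\end{theorem}

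\begin{corollary}
\label{corollary:hutz}
Conjecture~$\ref{conjecture:hutz}$ is true for all even~$d$ outside a
set of density~$0$. More precisely, if $d\in\Dcal_\QQ$ is even and
$c\in\QQ$, then $f_{d,c}$ has at most~$4$ preperiodic points
in~$\PP^1(\QQ)$, and it has no rational cycle of length greater
than~$1$, except for the cycle $\{0,-1\}$ when $c=-1$.
\end{corollary}

We stress that although some degrees are excluded, no values of~$c$
are. On the other hand, we do not prove
Conjecture~\ref{conjecture:hutz} for every~$d$, and our proof gives no
way to decide whether a particular large degree lies in~$\Dcal_K$; see
Section~\ref{section:questions}.

Theorem~\ref{theorem:main} is deduced from a Diophantine statement
about the polynomials
\[
  \Psi_d(t):=\frac{t^d-1}{t-1}=1+t+\cdots+t^{d-1}.
\]
A local calculation due to Zhang shows that if~$t$ is the ratio of two
distinct periodic points of~$f_{d,c}$ in~$K$, then $\Psi_d(t)$ generates
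the $(d-1)$st power of an ideal, up to primes dividing~$d$. We prove in
Theorem~\ref{theorem:Tdempty} that for almost all~$d$, this
forces~$t\in U_K$.

It is tempting to argue as Granville~\cite{Granville} and
Heath-Brown~\cite{HB} did for Fermat's equation: choose small primes
$q\mid d$ and $\ell\mid d-1$, and apply Faltings' theorem to an
equation saying that the numerator of~$\Psi_q(t)$ is an $\ell$th power.
The difficulty is that the primes dividing~$d$ appear in this equation
as coefficients, so infinitely many curves are needed even when~$q$
and~$\ell$ are fixed. We therefore run through all of the large prime
divisors $q_1<\cdots<q_s$ of~$d$. For typical~$d$ the equation attached
to~$q_1$ must have such a coefficient, while the equation attached
to~$q_s$ cannot. So there is an index~$i$ at which the coefficient
disappears. The equation for~$q_{i+1}$ then places~$t$ in a set whose
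size we can bound, and the equation for~$q_i$ makes~$d$ a multiple of a
very large prime that is determined by~$t$ and~$q_i$. The primes that
arise in this way turn out to be too sparse to matter.

The paper is arranged as follows. Section~\ref{section:earlier}
discusses previous work, and Section~\ref{section:tools} collects the
results that we quote from Diophantine geometry and sieve theory. In
Section~\ref{section:local} we relate preperiodic points to values
of~$\Psi_d$. Section~\ref{section:counting} introduces the
sets~$\Tcal_d$ of solutions to the resulting power condition and
bounds their size when~$d$ is prime. After describing the prime
divisors of a typical integer in Section~\ref{section:typical}, we show
in Section~\ref{section:Tdempty} that~$\Tcal_d$ is almost always empty.
Theorem~\ref{theorem:main} and Corollary~\ref{corollary:hutz} are proven
in Section~\ref{section:classification}, and
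Section~\ref{section:questions} contains some remarks on the degrees
that remain.

\section{Previous Results}
\label{section:earlier}

We describe here the work that is closest to ours, and we indicate
which parts of our argument come from it. A longer list of references
may be found in the introduction to~\cite{Zhang}.

Conjecture~\ref{conjecture:hutz} is part of Hutz's ``generalized Poonen
conjecture,'' which extends to all degrees the conjectural description
of the rational preperiodic points of $z^2+c$ given by
Flynn--Poonen--Schaefer~\cite{FPS} and Poonen~\cite{Poonen}.
Unconditional results for the family~$f_{d,c}$ include:
\begin{itemize}
\setlength{\itemsep}{0pt}
\item
Bounds in terms of the number of primes of bad reduction:
Benedetto~\cite{Benedetto2}.
\item
Odd degrees over~$\QQ$, where $f_{d,c}$ is monotone on the real line:
Narkiewicz~\cite{Narkiewicz}.
\item
Points of period~$2$ over~$\QQ$ for $d=4$, $d=6$, and infinitely many
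other even degrees: Panraksa~\cite{Panraksa}.
\item
Preperiodic points of bounded eventual period:
Doyle--Poonen~\cite{DP}.
\item
A bound for $\#\PrePer(f_{d,c},K)$ in terms of~$K$ and~$d$, for all
$d\ge4$: Zhang~\cite{Zhang}.
\end{itemize}

More is known if one assumes the $abc$ conjecture. Under that
assumption, Looper~\cite{Looper} proved uniform boundedness for each
$d\ge5$, Panraksa~\cite[Theorem~3]{Panraksa} proved
Conjecture~\ref{conjecture:hutz} for all large~$d$, and Doyle and
Hindes~\cite[Theorem~1.1]{DH} classified the preperiodic points over an
arbitrary number field for all large~$d$. The list of possibilities in
Theorem~\ref{theorem:main} is theirs. Our contribution is to prove it
without the $abc$ conjecture, at the cost of replacing ``all
large~$d$'' with ``almost all~$d$.''

Our argument owes the most to Zhang's paper~\cite{Zhang}.
Proposition~\ref{proposition:periodicratio} is a restatement of the
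local calculation in~\cite[Section~2]{Zhang}, which in turn uses a
product identity of Benedetto~\cite{Benedetto1}. Zhang uses this
calculation to place ratios of periodic points on twisted Fermat
curves, by a descent of the type used by Darmon and
Granville~\cite{DG}, and then applies quantitative forms of Faltings'
theorems. We follow the same route in Section~\ref{section:counting}.
For fixed~$d\ge5$ this method yields a finite set of possible ratios,
but it does not say what the set is. The new ingredient in the present
paper is the comparison of different prime divisors of~$d$ in
Section~\ref{section:Tdempty}, which determines the set for almost
all~$d$. The general idea of using Faltings' theorem to treat almost
all exponents is due to Granville~\cite{Granville} and
Heath-Brown~\cite{HB}.

\section{A Review of Some Diophantine and Sieve Estimates}
\label{section:tools}

In this section we fix notation and state the results that we use
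without proof.

The letters $p,q,\ell$ always denote rational primes, and $\omega(N)$
is the number of distinct primes dividing~$N$. For a prime~$\gp$ of a
number field, we let $\ord_\gp$ be the normalized valuation, and we set
$\ord^+_\gp:=\max\{\ord_\gp,0\}$. We write~$h$ for the absolute
logarithmic height. The elements of~$K$ of height~$0$ are exactly the
elements of~$U_K$, and by Northcott's theorem there is a smallest
positive height
\[
  \eta_K:=\min\bigl\{h(z):z\in K\smallsetminus U_K\bigr\}>0.
\]

\begin{definition}
For a number field~$L$, an integer $N\ge1$, and a prime~$\ell$, we let
\[
  L(N,\ell):=\bigl\{a\in L^*/(L^*)^\ell:
  \text{$\ell\mid\ord_\gP(a)$ for all primes $\gP\nmid N$}\bigr\}.
\]
\end{definition}

\begin{theorem}
\label{theorem:diophantine}
Let $X/\QQ$ be a smooth projective curve of genus $g\ge2$, embedded in
its Jacobian~$J$ by means of a rational point.
\begin{parts}
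\Part{(a)}
\textup{(R\'emond)} There is a constant $\kappa=\kappa(X)$ such that for
every number field~$L$ we have
\[
  \#X(L)\le\kappa^{1+\rank J(L)}.
\]
\Part{(b)}
Let~$N$ be divisible by~$\ell$ and by the primes of bad reduction
of~$X$, and let~$L$ be a number field with $J[\ell]\subseteq J(L)$.
Then
\[
  \ell^{\,\rank J(L)}\le\#L(N,\ell)^{2g}.
\]
\end{parts}
\end{theorem}
\begin{proof}
(a)\enspace
R\'emond~\cite[Th\'eor\`eme~1.2]{Remond} proves that there is
a~$\kappa$ such that~$X$ contains at most $\kappa^{1+r}$ points of any
subgroup of $J(\bar\QQ)$ of finite rank~$r$. We take the subgroup to
be~$J(L)$. It is important for us that~$\kappa$ does not depend on~$L$.
\par\noindent(b)\enspace
The Kummer map embeds $J(L)/\ell J(L)$ in $L(N,\ell)^{2g}$; see the
proof of the weak Mordell--Weil theorem in~\cite[Section~C.1]{HS}.
\end{proof}

\begin{theorem}
\label{theorem:sieve}
The following estimates hold\textup:
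\begin{parts}
\Part{(a)}
Let $q\nmid a$ and $x>q$. The number of primes $p\le x$ with
$p\equiv a\pmod q$ satisfies
\[
  \pi(x;q,a)\le\frac{2x}{(q-1)\log(x/q)}.
\]
\Part{(b)}
Let $2\le y<z\le x$. The number of positive integers $m\le x$ having no
prime divisor in the interval $(y,z]$ is $O(x\log y/\log z)$, where the
implied constant is absolute.
\end{parts}
\end{theorem}
\begin{proof}
Part~(a) is the Brun--Titchmarsh inequality in the form given by
Montgomery and Vaughan~\cite[Theorem~2]{MV}. Part~(b) is the standard
upper bound sieve~\cite[Theorem~2.2]{HR}, combined with Mertens'
formula.
\end{proof}

We write $\dens(\Acal)$ for the upper natural density of a set~$\Acal$
of positive integers. Since an integer~$b\ge1$ has at most $x/b$
positive multiples up to~$x$, for any set~$\mathcal B$ of positive
integers we have
\begin{equation}
  \label{eqn:multiples}
  \dens\bigl(\{d:\text{$b\mid d$ for some $b\in\mathcal B$}\}\bigr)
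  \le\sum_{b\in\mathcal B}\frac1b.
\end{equation}

\section{The Values of $\Psi_d$ at Ratios of Preperiodic Points}
\label{section:local}

Throughout this section we fix a number field~$K$, a degree $d\ge2$,
and an element $c\in K$, and we write $f=f_{d,c}$. We show that two
kinds of preperiodic configuration give rise to values of~$\Psi_d$ that
are nearly $(d-1)$st powers. The first result is due to
Zhang~\cite[Section~2]{Zhang}. We include the proof, since it is short.

\begin{proposition}
\label{proposition:periodicratio}
Let $x,y\in K$ be distinct periodic points of~$f$ with $y\ne0$. Then
$\Psi_d(x/y)\ne0$, and
\[
  \ord_\gp\Psi_d(x/y)\equiv0\pmod{d-1}
  \quad\text{for all primes $\gp\nmid d$.}
\]
\end{proposition}
\begin{proof}
The map~$f$ permutes its periodic points, so for any two distinct
periodic points $x,y\in K$ the quantity
\[
  Q(x,y):=\frac{f(x)-f(y)}{x-y}=x^{d-1}+x^{d-2}y+\cdots+y^{d-1}
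\]
is non-zero. If $y\ne0$, then $Q(x,y)=y^{d-1}\Psi_d(x/y)$. Hence it
suffices to show that $\ord_\gp Q(x,y)$ is divisible by~$d-1$.

\par\smallskip\noindent\framebox{$\ord_\gp(c)\ge0$}\enspace
A point of negative valuation has infinite orbit, so the periodic
points are $\gp$-integral. If~$r$ is a common period of~$x$ and~$y$,
then the product
\[
  \prod_{i=0}^{r-1}Q\bigl(f^i(x),f^i(y)\bigr)
\]
telescopes to~$1$; cf.~\cite{Benedetto1}. The factors are
$\gp$-integral, so they are all $\gp$-units. In particular,
$\ord_\gp Q(x,y)=0$.

\par\smallskip\noindent\framebox{$\ord_\gp(c)<0$}\enspace
If $d\ord_\gp(z)<\ord_\gp(c)$, then $\ord_\gp f^i(z)=d^i\ord_\gp(z)$
for all~$i$, so the orbit of~$z$ is infinite. If
$d\ord_\gp(z)>\ord_\gp(c)$, then $\ord_\gp f(z)=\ord_\gp(c)$, and the
previous sentence applies to~$f(z)$. Hence every periodic point in~$K$
has valuation~$-m$, where $m:=-\ord_\gp(c)/d$. In particular,~$m$ is a
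positive integer.

For distinct periodic points $x,y\in K$, we define a non-negative
integer $\delta(x,y):=\ord_\gp(x-y)+m$. Then
\begin{equation}
  \label{eqn:delta}
  \ord_\gp Q(x,y)=\delta\bigl(f(x),f(y)\bigr)-\delta(x,y).
\end{equation}
If $\delta(x,y)>0$, then $x/y\equiv1\pmod\gp$, so
$\Psi_d(x/y)\equiv d\pmod\gp$ is a $\gp$-unit. Thus
$\ord_\gp Q(x,y)=-(d-1)m$, and~\eqref{eqn:delta} becomes
\[
  \delta\bigl(f(x),f(y)\bigr)=\delta(x,y)-(d-1)m.
\]
It follows by induction on~$\delta(x,y)$ that $\delta(x,y)$ is divisible
by $d-1$ for every pair of distinct periodic points in~$K$. A second
application of~\eqref{eqn:delta} completes the proof.
\end{proof}

The second result deals with points that reach a fixed point in two
steps.

\begin{proposition}
\label{proposition:tailratio}
Let $w:=\#\mu_K$. Let $y\in K^*$ be a fixed point of~$f$, and let
$x\in K$ satisfy $f(x)=\zeta y$ for some $\zeta\in\mu_K$ with
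$\zeta\ne1$. Then $\Psi_d(x/y)\ne0$, and
\[
  \ord_\gp\Psi_d(x/y)\equiv0\pmod{d-1}
  \quad\text{for all primes $\gp\nmid wd$.}
\]
\end{proposition}
\begin{proof}
Let $t:=x/y$. Subtracting $f(y)=y$ from $f(x)=\zeta y$ gives
\[
  t^d-1=(\zeta-1)y^{1-d}\ne0.
\]
The algebraic integer $\zeta-1$ divides~$w$, so it is a $\gp$-unit.
Therefore
\[
  \ord_\gp\Psi_d(t)=
  \begin{cases}
    (d-1)\ord_\gp(t)&\text{if $\ord_\gp(t-1)<0$,}\\
    (1-d)\ord_\gp(y)&\text{if $\ord_\gp(t-1)=0$,}\\
    0&\text{if $\ord_\gp(t-1)>0$,}
  \end{cases}
\]
where in the last case we have used $\Psi_d(t)\equiv d\pmod\gp$.
\end{proof}

\begin{example}
Panraksa~\cite{Panraksa} observes that $z^4-19561/10000$ has the
$2$-cycle $\{-13/10,\,9/10\}$. The ratio is $t=-13/9$, and
\[
  \Psi_4(t)=(1+t)(1+t^2)
  =\frac{-2^2}{9}\cdot\frac{2\cdot5^3}{81}=\Bigl(-\frac{10}{9}\Bigr)^3.
\]
The numerator of each factor is a cube, except at the prime~$2$, which
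divides~$d$.
\end{example}

\begin{remark}
\label{remark:coefficients}
Large primes dividing~$d$ may cause the same trouble, and they cannot
be ruled out by local considerations. Suppose that $pq\mid d$ and
$p\equiv1\pmod q$, and take $c=-p^{-d}$. By Hensel's lemma, $f$ has two
fixed points in~$\QQ_p$ of valuation~$-1$ whose ratio~$t$ has
order~$q$ modulo~$p$. Then $\ord_p\Psi_d(t)=d-1$, but the
factor~$\Psi_q(t)$ of~$\Psi_d(t)$ has valuation $d-1-\ord_p(d)$.
\end{remark}

\section{The Sets $\Tcal_d$ and Their Size in Prime Degree}
\label{section:counting}

The propositions of Section~\ref{section:local} lead us to study the
following sets.

\begin{definition}
Let~$K$ be a number field, let $N\ge1$ be an integer, and let $\ell\ge5$
be a prime. For $d\ge2$ we define
\[
  \Tcal_d=\Tcal_d(K,N,\ell):=
  \left\{t\in K\smallsetminus U_K:
  \begin{tabular}{@{}l@{}}
    $\ell$ divides $\ord^+_\gp\Psi_d(t)$\\
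    for all primes $\gp\nmid Nd$
  \end{tabular}\right\}.
\]
We note that $\Psi_d(t)\ne0$ for $t\notin U_K$, and that~$\Tcal_d$ can
only grow if~$N$ is replaced by a multiple.
\end{definition}

Our goal in this section is the following description of~$\Tcal_q$ for
primes~$q$.

\begin{proposition}
\label{proposition:Tq}
Fix $K$, $N$, and $\ell\ge5$.
\begin{parts}
\Part{(a)}
There is a constant $C_1=C_1(K,N,\ell)$ such that
\[
  \#\Tcal_q\le\exp(C_1q\log q)\quad\text{for all primes $q\ge5$.}
\]
\Part{(b)}
A given $t\in K$ lies in~$\Tcal_q$ for only finitely many primes~$q$.
\end{parts}
\end{proposition}

We start with two lemmas. The first is a standard estimate, which we
record in order to keep track of its dependence on the field.

\begin{lemma}
\label{lemma:selmer}
Let $L/\QQ$ be an extension of degree~$m$ that is unramified at the
primes not dividing~$N$. Then
\[
  \log\#L(N,\ell)\le m\bigl(1+\omega(N)\bigr)\log(2\ell mN).
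\]
\end{lemma}
\begin{proof}
Let $R:=\Ocal_L[1/N]$. There is an exact sequence
\[
  1\longrightarrow R^*/(R^*)^\ell\longrightarrow L(N,\ell)
  \longrightarrow\Cl(R)[\ell]\longrightarrow1.
\]
By the unit theorem, $R^*$ is generated by at most $m(1+\omega(N))$
elements, and $\Cl(R)$ is a quotient of~$\Cl(\Ocal_L)$. Hence
\begin{equation}
  \label{eqn:selmer1}
  \#L(N,\ell)\le\ell^{\,m(1+\omega(N))}\cdot\#\Cl(\Ocal_L).
\end{equation}
Let~$\Delta$ be the absolute value of the discriminant of~$L$.
Minkowski's theorem says that every ideal class contains an integral
ideal of norm at most~$\Delta^{1/2}$. Each such ideal contributes at
least $1/\Delta$ to the Dedekind zeta value~$\zeta_L(2)$, so
\begin{equation}
  \label{eqn:selmer2}
  \#\Cl(\Ocal_L)\le\Delta\,\zeta_L(2)\le\Delta\,\zeta_\QQ(2)^m\le2^m\Delta.
\end{equation}
Finally, a prime of~$L$ above~$p$ with ramification index~$e$ divides
the different to order at most $e-1+e\ord_p(e)$;
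see~\cite[Theorem~III.2.6]{Neukirch}. Since $e\le m$, this gives
$\ord_p(\Delta)\le m(1+\log m/\log p)$, and summing over $p\mid N$
yields
\begin{equation}
  \label{eqn:selmer3}
  \log\Delta\le m\bigl(\log N+\omega(N)\log m\bigr).
\end{equation}
The lemma follows from~\eqref{eqn:selmer1}, \eqref{eqn:selmer2},
and~\eqref{eqn:selmer3}.
\end{proof}

We let $X_\ell/\QQ$ be the projective Fermat curve with affine equation
$u^\ell+v^\ell=1$, embedded in its Jacobian~$J_\ell$ using the
point~$(1,0)$. It has good reduction away from~$\ell$, and its genus is
at least~$6$, since $\ell\ge5$. The Weil pairing shows that the
field $\QQ(J_\ell[\ell])$ contains the $\ell$th roots of unity.

\begin{lemma}
\label{lemma:fermat}
Let~$N$ be a multiple of~$\ell$, and let $L/\QQ$ be an extension of
degree~$m$ that contains $\QQ(J_\ell[\ell])$ and is unramified at the
primes not dividing~$N$. Let
\[
  \Lambda(L,N):=\bigl\{\lambda\in L\smallsetminus\{0,1\}:
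  \text{$\lambda$ and $1-\lambda$ have classes in $L(N,\ell)$}\bigr\}.
\]
Then there is a constant~$C_2$ depending only on~$\ell$ such that
\[
  \#\Lambda(L,N)\le\exp\Bigl(C_2\,m\bigl(1+\omega(N)\bigr)\log(2mN)\Bigr).
\]
\end{lemma}
\begin{proof}
To ease notation, we let $E:=m(1+\omega(N))\log(2mN)$, so $E\ge1$.
Implied constants in this proof depend only on~$\ell$. For
$\lambda\in\Lambda(L,N)$, consider the field
\[
  M:=L\bigl(\lambda^{1/\ell},(1-\lambda)^{1/\ell}\bigr).
\]
It depends only on the classes of~$\lambda$ and $1-\lambda$ in
$L(N,\ell)$, so Lemma~\ref{lemma:selmer} tells us that there are at
most $\exp(O(E))$ possibilities for~$M$. The point
$\bigl(\lambda^{1/\ell},(1-\lambda)^{1/\ell}\bigr)$ lies in~$X_\ell(M)$
and determines~$\lambda$, so it remains to bound~$\#X_\ell(M)$.

By Kummer theory, $M/\QQ$ has degree at most $\ell^2m$ and is
unramified at the primes not dividing~$N$. Hence
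\begin{align*}
  \log\#X_\ell(M)
  &\ll1+\rank J_\ell(M)
  &&\text{from Theorem~\ref{theorem:diophantine}(a),}\\
  &\ll1+\log\#M(N,\ell)
  &&\text{from Theorem~\ref{theorem:diophantine}(b),}\\
  &\ll E
  &&\text{from Lemma~\ref{lemma:selmer}.}
\end{align*}
This completes the proof of Lemma~\ref{lemma:fermat}.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{proposition:Tq}$]
Let $K_0:=K(J_\ell[\ell])$. Replacing~$N$ with a multiple, we may assume
that~$N$ is divisible by~$\ell$ and by every prime that ramifies
in~$K_0/\QQ$.

\par\noindent(a)\enspace
Let $\zeta_1,\ldots,\zeta_{q-1}$ be the primitive $q$th roots of unity,
and let $L:=K_0(\zeta_1)$. Then $L/\QQ$ has degree at most
$q\,[K_0:\QQ]$ and is unramified at the primes not dividing~$Nq$. To
each $t\in\Tcal_q$ we associate the cross-ratio
\[
  \lambda:=\frac{(\zeta_2-\zeta_3)(t-\zeta_1)}{(\zeta_2-\zeta_1)(t-\zeta_3)},
  \quad\text{so}\quad
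  1-\lambda=\frac{(\zeta_3-\zeta_1)(t-\zeta_2)}{(\zeta_2-\zeta_1)(t-\zeta_3)}.
\]
Since~$t$ is not a root of unity, the map $t\mapsto\lambda$ is a
well-defined injection of~$\Tcal_q$ into $L\smallsetminus\{0,1\}$. We
claim that its image lies in~$\Lambda(L,Nq)$.

Let $\gP\nmid Nq$ be a prime of~$L$. The differences
$\zeta_i-\zeta_j$ with $i\ne j$ are $\gP$-units. If $\ord_\gP(t)<0$,
then the numbers $t-\zeta_i$ all have the same valuation, so~$\lambda$
and $1-\lambda$ are $\gP$-units. If $\ord_\gP(t)\ge0$, then at most one
of the factors in
\[
  \Psi_q(t)=(t-\zeta_1)\cdots(t-\zeta_{q-1})
\]
is not a $\gP$-unit. Thus each $\ord_\gP(t-\zeta_i)$ equals either~$0$
or $\ord^+_\gP\Psi_q(t)$, and the latter is divisible by~$\ell$ because
$t\in\Tcal_q$. This proves the claim. We now obtain~(a) from
Lemma~\ref{lemma:fermat}, applied with~$Nq$ in place of~$N$, since
$\omega(Nq)\le\omega(N)+1$.

\par\noindent(b)\enspace
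We may assume that $t\notin U_K$. Choose a multiple~$N'$ of~$N$ such
that~$t$ and $1-t$ are $\gp$-units for all $\gp\nmid N'$. Suppose that
$t\in\Tcal_q$, and let $\gp\nmid N'$. If $\gp\nmid q$, then
\[
  \ord_\gp(1-t^q)=\ord^+_\gp\Psi_q(t)\equiv0\pmod\ell,
\]
while if $\gp\mid q$, then $1-t^q\equiv(1-t)^q\pmod\gp$ is a
$\gp$-unit. Hence $t^q\in\Lambda(K_0,N')$. This set does not depend
on~$q$, and it is finite by Lemma~\ref{lemma:fermat}. The powers of~$t$
are distinct, so only finitely many~$q$ can occur.
\end{proof}

\section{The Prime Divisors of a Typical Degree}
\label{section:typical}

In this section we prove two facts about the prime divisors of most
integers. Both are of a kind familiar from the work of Erd\H{o}s.
Roughly, they say that if~$q$ is a large prime divisor of~$d$, then the
next prime divisor comes fairly soon, but one must wait far longer for
a prime divisor that is congruent to~$1$ modulo~$q$. We measure these
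two distances using the functions\footnote{The exponents are not
important. What we need is that $\log B(q)$ grows faster than every
power of~$G(q)$.}
\[
  G(q):=\exp\bigl(q^{1/4}\bigr)
  \quad\text{and}\quad
  B(q):=\exp\bigl(\exp(q^{1/2})\bigr).
\]

\begin{definition}
\label{definition:A1A2}
Fix an integer $n\ge1$. For each prime~$q$ we let
\[
  \Rcal_q:=\bigl\{\text{primes $p$}:
  \text{$p^j\equiv1\ (\mathrm{mod}\ q)$ for some $1\le j\le n$}\bigr\}.
\]
For $Y\ge5$ we define two sets of positive integers:
\begin{parts}
\Part{\textbullet}
$\Acal_1(Y)$ is the set of~$d$ that are divisible by~$pq$ for some
primes $q>Y$ and $p\in\Rcal_q$ with $p\le B(q)$.
\Part{\textbullet}
$\Acal_2(Y)$ is the set of~$d$ that have consecutive prime divisors
$q<q'$ satisfying $q>Y$ and $q'>G(q)$.
\end{parts}
\end{definition}

\begin{proposition}
\label{proposition:typical}
As $Y\to\infty$, we have\textup:
\begin{parts}
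\Part{(a)} $\dens\bigl(\Acal_1(Y)\bigr)\to0$.
\Part{(b)} $\dens\bigl(\Acal_2(Y)\bigr)\to0$.
\end{parts}
\end{proposition}
\begin{proof}
We assume that~$Y$ is so large that $G(q)>q$ and $B(q)>q^2$ for all
$q>Y$.

\par\noindent(a)\enspace
Let $q>Y$. The set~$\Rcal_q$ is contained in at most~$n^2$ non-zero
residue classes modulo~$q$, and each of its elements is larger
than~$q^{1/n}$. Fix one of these classes, say $a\bmod q$. It contains
one integer from each interval $[kq,(k+1)q)$, so
\[
  \sum_{\substack{p\in\Rcal_q,\ p\le q^2\\ p\equiv a\ (\mathrm{mod}\ q)}}\frac1p
  \le\frac1{q^{1/n}}+\sum_{k=1}^q\frac1{kq}
  \le\frac1{q^{1/n}}+\frac{1+\log q}{q}.
\]
For $u\ge q^2$, Theorem~\ref{theorem:sieve}(a) gives
$\pi(u;q,a)\le8u/(q\log u)$. Partial summation then yields
\begin{align*}
  \sum_{\substack{q^2<p\le B(q)\\ p\equiv a\ (\mathrm{mod}\ q)}}\frac1p
  &\le\frac{\pi(B(q);q,a)}{B(q)}+\int_{q^2}^{B(q)}\frac{\pi(u;q,a)}{u^2}\,du\\
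  &\le\frac8q\bigl(1+\log\log B(q)\bigr)
  =\frac{8(1+q^{1/2})}{q}.
\end{align*}
Adding these estimates over the residue classes and
using~\eqref{eqn:multiples}, we find that
\[
  \dens\bigl(\Acal_1(Y)\bigr)
  \le\sum_{q>Y}\frac1q\sum_{\substack{p\in\Rcal_q\\ p\le B(q)}}\frac1p
  \ll n^2\sum_{q>Y}\frac1{q^{1+1/(2n)}}.
\]
This is the tail of a convergent series, which proves~(a).

\par\noindent(b)\enspace
Let $d\le x$ be in~$\Acal_2(Y)$, let $q$ and~$q'$ be as in the
definition, and write $d=qm$. Then~$m$ has no prime divisor in the
interval $(q,G(q)]$. Further, $q'$ divides~$m$, so $G(q)<m\le x/q$. We
may thus apply Theorem~\ref{theorem:sieve}(b), which says that for
each~$q$ the number of possibilities for~$m$ is
\[
  \ll\frac xq\cdot\frac{\log q}{\log G(q)}=\frac{x\log q}{q^{5/4}}.
\]
Hence $\dens\bigl(\Acal_2(Y)\bigr)\ll\sum_{q>Y}q^{-5/4}\log q$, which
again is the tail of a convergent series.
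\end{proof}

\section{The Set $\Tcal_d$ Is Empty for Almost All $d$}
\label{section:Tdempty}

We now come to the Diophantine result on which our classification
rests.

\begin{theorem}
\label{theorem:Tdempty}
Let~$K$ be a number field, let $N\ge1$, and let $\ell\ge5$ be a prime.
Then
\[
  \bigl\{d\ge2:\Tcal_d(K,N,\ell)\ne\emptyset\bigr\}
\]
is a set of density~$0$.
\end{theorem}

For the rest of this section we fix $K$, $N$, and~$\ell$, and we take
$n=[K:\QQ]$ in Definition~\ref{definition:A1A2}. If $q\mid d$, then
$\Psi_q$ divides~$\Psi_d$, but it does not follow that
$\Tcal_d\subseteq\Tcal_q$, because the definition of~$\Tcal_d$ says
nothing about the primes dividing~$d$;
cf.\ Remark~\ref{remark:coefficients}. We begin by attaching a prime to
each failure of this inclusion.

\begin{definition}
Let~$q$ be a prime, and let $t\in K\smallsetminus U_K$ with
$t\notin\Tcal_q$. The \emph{obstructing prime}~$p(t,q)$ is the smallest
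prime $p\nmid Nq$ that lies below a prime~$\gp$ of~$K$ satisfying
\begin{equation}
  \label{eqn:obstruct}
  \ord^+_\gp\Psi_q(t)\not\equiv0\pmod\ell.
\end{equation}
Such a prime exists by the definition of~$\Tcal_q$. We emphasize that
no degree~$d$ appears in the definition of~$p(t,q)$.
\end{definition}

\begin{lemma}
\label{lemma:obstruct}
Let $t\in\Tcal_d$, and let~$q$ be a prime divisor of~$d$ such that
$t\notin\Tcal_q$.
\begin{parts}
\Part{(a)}
The prime $p(t,q)$ lies in~$\Rcal_q$ and divides~$d$.
\Part{(b)}
If $q>Y$ and $d\notin\Acal_1(Y)$, then $p(t,q)>B(q)$.
\end{parts}
\end{lemma}
\begin{proof}
(a)\enspace
Let $p=p(t,q)$, and let $\gp\mid p$ satisfy~\eqref{eqn:obstruct}. Then
$\ord_\gp\Psi_q(t)>0$, so~$t$ is $\gp$-integral and
$t^q\equiv1\pmod\gp$. We have $t\not\equiv1\pmod\gp$, since
$\Psi_q(1)=q$ and $p\ne q$. Thus~$t$ has order~$q$ in the
multiplicative group of the residue field. That field has~$p^j$
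elements for some $1\le j\le n$, so $p\in\Rcal_q$.

Next we use the factorization
\[
  \Psi_d(t)=\Psi_q(t)\,\Psi_{d/q}(t^q),
  \quad\text{in which}\quad
  \Psi_{d/q}(t^q)\equiv\frac dq\pmod\gp.
\]
If~$p$ did not divide~$d$, then we would have $\gp\nmid Nd$ and
$\ord_\gp\Psi_d(t)=\ord_\gp\Psi_q(t)$. In view
of~\eqref{eqn:obstruct}, this contradicts $t\in\Tcal_d$.

\par\noindent(b)\enspace
Since $p\ne q$, part~(a) shows that $pq\mid d$ and $p\in\Rcal_q$. Now
apply the definition of~$\Acal_1(Y)$.
\end{proof}

The next step is to show that certain obstructing primes are very
sparse. For each prime $q\ge5$, we let
\[
  \Pcal_q:=\left\{p(t,q):
  \begin{tabular}{@{}l@{}}
    $t\in\Tcal_{q'}\smallsetminus\Tcal_q$ for some prime $q'$ with\\
    $q<q'\le G(q)$, and $p(t,q)>B(q)$
  \end{tabular}\right\},
\]
and we let $\Acal_3(Y)$ be the set of positive integers that are
divisible by an element of $\bigcup_{q>Y}\Pcal_q$.

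\begin{lemma}
\label{lemma:sparse}
We have $\dens\bigl(\Acal_3(Y)\bigr)\to0$ as $Y\to\infty$.
\end{lemma}
\begin{proof}
In the definition of~$\Pcal_q$ there are at most~$G(q)$ choices
for~$q'$. For each of them, Proposition~\ref{proposition:Tq}(a) allows
at most $\exp\bigl(C_1G(q)^2\bigr)$ choices for~$t$, and each~$t$
contributes at most one prime. Therefore
\[
  \sum_{p\in\Pcal_q}\frac1p
  \le\frac{G(q)\exp\bigl(C_1G(q)^2\bigr)}{B(q)}
  =\exp\Bigl(q^{1/4}+C_1e^{2q^{1/4}}-e^{q^{1/2}}\Bigr).
\]
The right-hand side is smaller than~$q^{-2}$ for all large~$q$, so the
lemma follows from~\eqref{eqn:multiples}.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem:Tdempty}$]
Let $\epsilon>0$. We choose three parameters, in the following order.
\begin{parts}
\Part{(1)}
Using Proposition~\ref{proposition:typical} and
Lemma~\ref{lemma:sparse}, we choose $Y\ge5$ so that each of the sets
$\Acal_i:=\Acal_i(Y)$ for $i=1,2,3$ has upper density less
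than~$\epsilon$.
\Part{(2)}
We choose $Z>Y$ so that $\prod_{Y<q\le Z}(1-1/q)<\epsilon$. Then the
set~$\Acal_4$ of positive integers with no prime divisor in $(Y,Z]$ has
density less than~$\epsilon$.
\Part{(3)}
The set $\bigcup_{Y<q\le Z}\Tcal_q$ is finite by
Proposition~\ref{proposition:Tq}(a). Using
Proposition~\ref{proposition:Tq}(b), we choose~$W$ so that no element
of this set lies in~$\Tcal_q$ for a prime $q>W$. The set~$\Acal_5$ of
positive integers with no prime divisor larger than~$W$ has
density~$0$.
\end{parts}
The union $\Acal_1\cup\cdots\cup\Acal_5$ has upper density less
than~$4\epsilon$, so it suffices to prove that $\Tcal_d=\emptyset$ for
every~$d$ outside this union. Suppose instead that~$d$ is outside the
union and that $t\in\Tcal_d$. Let
\[
  q_1<q_2<\cdots<q_s
\]
be the prime divisors of~$d$ that are larger than~$Y$. Since
$d\notin\Acal_4$, we have $s\ge1$ and $q_1\le Z$. Thus~$q_s$ is the
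largest prime divisor of~$d$, and since $d\notin\Acal_5$, we have
$q_s>W$.

\par\smallskip\noindent\framebox{$t\in\Tcal_{q_s}$}\enspace
If not, then Lemma~\ref{lemma:obstruct} says that $p(t,q_s)$ is a prime
divisor of~$d$ satisfying $p(t,q_s)>B(q_s)>q_s$. This contradicts the
maximality of~$q_s$.

\par\smallskip\noindent\framebox{$t\notin\Tcal_{q_1}$}\enspace
We have $Y<q_1\le Z$ and $q_s>W$, so our choice of~$W$ ensures that
$\Tcal_{q_1}\cap\Tcal_{q_s}=\emptyset$.

\par\smallskip
It follows that there is an index $1\le i<s$ such that
\[
  t\in\Tcal_{q_{i+1}}\smallsetminus\Tcal_{q_i}.
\]
Let $p:=p(t,q_i)$. Then
\begin{align*}
  q_{i+1}&\le G(q_i)&&\text{since $d\notin\Acal_2$,}\\
  p&>B(q_i)&&\text{from Lemma~\ref{lemma:obstruct}(b), since $d\notin\Acal_1$,}\\
  p&\mid d&&\text{from Lemma~\ref{lemma:obstruct}(a).}
\end{align*}
The first two lines say that $p\in\Pcal_{q_i}$, and then the third says
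that $d\in\Acal_3$. This contradiction completes the proof of
Theorem~\ref{theorem:Tdempty}.
\end{proof}

\section{The Classification of Preperiodic Points}
\label{section:classification}

In this section we prove the results stated in the introduction. We fix
a number field~$K$, and we let $w:=\#\mu_K$.

\begin{definition}
\label{definition:DK}
We let~$\Dcal_K$ be the set of integers $d\ge2$ having the following
two properties:
\begin{parts}
\Part{(i)}
There is a prime $\ell\ge5$ dividing $d-1$ such that
$\Tcal_d(K,w,\ell)=\emptyset$.
\Part{(ii)}
$(d-1)\eta_K>\log4$.
\end{parts}
\end{definition}

\begin{proposition}
\label{proposition:density}
The set $\Dcal_K$ has density~$1$.
\end{proposition}
\begin{proof}
Property~(ii) fails for only finitely many~$d$. Let $Y\ge5$. If~(i)
fails for~$d$, then either $d-1$ has no prime divisor in $[5,Y]$, or
else $\Tcal_d(K,w,\ell)\ne\emptyset$ for one of the finitely many
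primes~$\ell$ in $[5,Y]$. By Theorem~\ref{theorem:Tdempty}, the~$d$ of
the second type have density~$0$. Hence the complement of~$\Dcal_K$ has
upper density at most $\prod_{5\le\ell\le Y}(1-1/\ell)$, and this tends
to~$0$ as $Y\to\infty$.
\end{proof}

Property~(i) is used to show that ratios of preperiodic points lie
in~$U_K$. The following lemma uses property~(ii) to pass from ratios to
the parameter~$c$.

\begin{lemma}
\label{lemma:height}
Let $d\in\Dcal_K$ and $c\in K$. Suppose that there are elements
$y\in K^*$ and $t,\alpha,\beta\in U_K$ satisfying
\[
  f_{d,c}(ty)=\alpha y,\qquad f_{d,c}(y)=\beta y,\qquad\alpha\ne\beta.
\]
Then $c\in\Ecal_K$.
\end{lemma}
\begin{proof}
Subtracting the two equations gives
$(t^d-1)y^{d-1}=\alpha-\beta\ne0$. A difference of two elements
of~$U_K$ has height at most~$\log2$, so
\[
  (d-1)h(y)\le h(\alpha-\beta)+h(t^d-1)\le\log4<(d-1)\eta_K.
\]
Thus $y\in U_K$, and hence $c=\beta y-y^d\in\Ecal_K$.
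\end{proof}

\begin{proof}[Proof of Theorem~$\ref{theorem:main}$]
We take~$\Dcal_K$ as in Definition~\ref{definition:DK}, so it has
density~$1$ by Proposition~\ref{proposition:density}. Let
$d\in\Dcal_K$, and write $f=f_{d,c}$. Property~(i) has the following
consequence for $t\in K$ with $\Psi_d(t)\ne0$:
\begin{equation}
  \label{eqn:key}
  \text{$d-1$ divides $\ord_\gp\Psi_d(t)$ for all $\gp\nmid wd$}
  \quad\Longrightarrow\quad t\in U_K.
\end{equation}

\par\noindent(a)\enspace
Let $c\notin\Ecal_K$, and assume that $\PrePer(f,K)$ is not empty,
so~$f$ has at least one periodic point in~$K$. Suppose that it has two
distinct periodic points $x,y\in K$, labeled so that $y\ne0$.
Proposition~\ref{proposition:periodicratio} and~\eqref{eqn:key} show
that $z/y\in U_K$ for every periodic point $z\in K$ other than~$y$, and
this is trivially true for $z=y$. In particular, the three numbers
\[
  t:=x/y,\qquad\alpha:=f(x)/y,\qquad\beta:=f(y)/y
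\]
lie in~$U_K$. We have $\alpha\ne\beta$, because~$f$ is injective on its
periodic points. Then Lemma~\ref{lemma:height} gives $c\in\Ecal_K$,
contrary to assumption.

Hence~$f$ has exactly one periodic point $y\in K$. It is necessarily
fixed, so $c=y-y^d$, and $y\ne0$, since $0\in\Ecal_K$. The preimages
of~$y$ in~$K$ are the points~$\zeta y$ with $\zeta\in\mu_K$ and
$\zeta^d=1$. If there were any other preperiodic point in~$K$, then it
would need at least two steps to reach~$y$, so its orbit would contain
a point~$x$ satisfying $f(x)=\zeta y$ for some $\zeta\in\mu_K$ with
$\zeta\ne1$. Proposition~\ref{proposition:tailratio}
and~\eqref{eqn:key} would then give $x/y\in U_K$, and
Lemma~\ref{lemma:height} with $(t,\alpha,\beta)=(x/y,\zeta,1)$ would
again give $c\in\Ecal_K$. This proves~(a).

\par\noindent(b)\enspace
Let $c\in\Ecal_K$, so $h(c)\le\log2$. Let~$z$ be a point of largest
height in a finite forward orbit contained in~$K$. Then
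\[
  d\,h(z)=h\bigl(f(z)-c\bigr)\le h\bigl(f(z)\bigr)+h(c)+\log2\le h(z)+\log4.
\]
Property~(ii) gives $h(z)<\eta_K$, so the entire orbit lies in~$U_K$.

\par\noindent(c)\enspace
The inequality follows from~(a) and~(b). If $c=0$, then every element
of~$U_K$ is preperiodic.

\par\noindent(d)\enspace
This is an elementary consequence of~(a) and~(b);
cf.~\cite[Theorem~1.1]{DH}. Suppose that $c\ne0$ and that~$f$ has a
cycle in~$K$ of length at least~$4$. By~(a) and~(b), the cycle lies
in~$U_K$. Fix an embedding $K\subset\CC$. Each point~$z$ of the cycle
is the image of an element of~$U_K$, so either $z=0$, or $z=c$, or
$|z|=|z-c|=1$. The last condition has at most two solutions. Hence the
cycle has length~$4$ and contains both~$0$ and~$c$. It follows that
$|c|=1$ and that the cycle is the set
\[
  \{0,\,c,\,c\rho,\,c\rho^{-1}\}\quad\text{with $\rho:=e^{\pi i/3}$.}
\]
Since $f(0)=c$, the other three points are mapped onto
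$\{0,c\rho,c\rho^{-1}\}$. Subtracting~$c$ gives
\[
  \{c^d,\,c^d\rho^d,\,c^d\rho^{-d}\}=\{-c,\,-c\rho^{-1},\,-c\rho\}.
\]
On the left, the square of~$c^d$ is the product of the other two
elements. On the right, only~$-c$ has this property, because
$\rho^3\ne1$. Therefore $c^d=-c$. But then $f(c)=0$, so the cycle has
length~$2$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{corollary:hutz}$]
Let $d\in\Dcal_\QQ$ be even. Theorem~\ref{theorem:main}(c) allows at
most~$3$ preperiodic points in~$\QQ$, hence at most~$4$
in~$\PP^1(\QQ)$. By Theorem~\ref{theorem:main}(a,b), a rational cycle
of length greater than~$1$ lies in $\{0,1,-1\}$. It cannot contain
both~$1$ and~$-1$, since they have the same image. So it has the form
$\{0,e\}$ with $e=\pm1$. Then $0=f_{d,c}(e)=1+c$ and
$e=f_{d,c}(0)=c$, which gives $c=e=-1$.
\end{proof}

\section{Remarks on the Remaining Degrees}
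\label{section:questions}

We finish by discussing how the set of degrees depends on the field,
and what would be needed to enlarge it.

\begin{remark}
No degree can lie in~$\Dcal_K$ for every~$K$, since we may adjoin to~$K$
as many periodic points of a given~$f_{d,c}$ as we like. However, there
is a single set~$\Dcal$ of density~$1$ such that
$\Dcal\smallsetminus\Dcal_K$ is finite for every number field~$K$. To
see this, list the number fields as $K_1,K_2,\ldots$, and let
$\Dcal^{(j)}:=\Dcal_{K_1}\cap\cdots\cap\Dcal_{K_j}$. Choose integers
$x_1<x_2<\cdots$ so that for all $x\ge x_j$, at most $x/j$ positive
integers up to~$x$ lie outside~$\Dcal^{(j)}$. Then we may take
\[
  \Dcal:=\bigcup_{j\ge1}\Bigl(\Dcal^{(j)}\cap[x_j,x_{j+1})\Bigr).
\]
\end{remark}

\begin{remark}
Our argument has two limitations. First, we have no bound for the
parameter~$W$ in the proof of Theorem~\ref{theorem:Tdempty}, because we
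can bound the number of elements of~$\Tcal_q$, but not their heights.
We therefore obtain no rate at which the proportion of excluded degrees
tends to~$0$. Second, we need both~$d$ and $d-1$ to have small prime
divisors that are at least~$5$. So we learn nothing about thin sets of
degrees, such as the set of~$d$ for which $d-1$ is prime.
\end{remark}

The proof of Theorem~\ref{theorem:main} uses property~(i) only
through~\eqref{eqn:key}. An affirmative answer to the following
question would thus extend Theorem~\ref{theorem:main} to all
sufficiently large degrees.

\begin{question}
Let~$K$ be a number field. Can one prove, without assuming the $abc$
conjecture, that the implication~\eqref{eqn:key} holds for all but
finitely many~$d$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Benedetto1}
R.~L. Benedetto, An elementary product identity in polynomial dynamics,
\emph{Amer. Math. Monthly} \textbf{108} (2001), 860--864.

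\bibitem{Benedetto2}
R.~L. Benedetto, Preperiodic points of polynomials over global fields,
\emph{J. Reine Angew. Math.} \textbf{608} (2007), 123--153.

\bibitem{DG}
H.~Darmon and A.~Granville, On the equations $z^m=F(x,y)$ and
$Ax^p+By^q=Cz^r$, \emph{Bull. London Math. Soc.} \textbf{27} (1995),
513--543.

\bibitem{DH}
J.~R. Doyle and W.~Hindes, Unicritical polynomials over $abc$-fields:
from uniform boundedness to dynamical Galois groups, 2024,
\url{arXiv:2408.14657}.

\bibitem{DP}
J.~R. Doyle and B.~Poonen, Gonality of dynatomic curves and strong
uniform boundedness of preperiodic points, \emph{Compos. Math.}
\textbf{156} (2020), 733--743.

\bibitem{FPS}
E.~V. Flynn, B.~Poonen, and E.~F. Schaefer, Cycles of quadratic
polynomials and rational points on a genus-$2$ curve, \emph{Duke Math.
J.} \textbf{90} (1997), 435--463.

\bibitem{Granville}
A.~Granville, The set of exponents, for which Fermat's last theorem is
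true, has density one, \emph{C. R. Math. Rep. Acad. Sci. Canada}
\textbf{7} (1985), 55--60.

\bibitem{HR}
H.~Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press,
London, 1974.

\bibitem{HB}
D.~R. Heath-Brown, Fermat's last theorem for ``almost all'' exponents,
\emph{Bull. London Math. Soc.} \textbf{17} (1985), 15--16.

\bibitem{HS}
M.~Hindry and J.~H. Silverman, \emph{Diophantine Geometry: An
Introduction}, Graduate Texts in Mathematics 201, Springer, New York,
2000.

\bibitem{Hutz}
B.~Hutz, Determination of all rational preperiodic points for morphisms
of~$\PP^N$, \emph{Math. Comp.} \textbf{84} (2015), 289--308.

\bibitem{Looper}
N.~R. Looper, Dynamical uniform boundedness and the $abc$-conjecture,
\emph{Invent. Math.} \textbf{225} (2021), 1--44.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan, The large sieve, \emph{Mathematika}
\textbf{20} (1973), 119--134.

\bibitem{MS}
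P.~Morton and J.~H. Silverman, Rational periodic points of rational
functions, \emph{Internat. Math. Res. Notices} (1994), no.~2, 97--110.

\bibitem{Narkiewicz}
W.~Narkiewicz, On a class of monic binomials, \emph{Proc. Steklov Inst.
Math.} \textbf{280} (2013), suppl.~2, S65--S70.

\bibitem{Neukirch}
J.~Neukirch, \emph{Algebraic Number Theory}, Grundlehren der
mathematischen Wissenschaften 322, Springer, Berlin, 1999.

\bibitem{Panraksa}
C.~Panraksa, Rational periodic points of $x^d+c$ and Fermat--Catalan
equations, 2021, \url{arXiv:2105.03715}.

\bibitem{Poonen}
B.~Poonen, The classification of rational preperiodic points of
quadratic polynomials over~$\QQ$: a refined conjecture, \emph{Math. Z.}
\textbf{228} (1998), 11--29.

\bibitem{Remond}
G.~R\'emond, D\'ecompte dans une conjecture de Lang, \emph{Invent.
Math.} \textbf{142} (2000), 513--545.

\bibitem{Zhang}
R.~Zhang, Dynamical uniform boundedness for unicritical polynomials,
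2026, \url{arXiv:2609.13431}.

\end{thebibliography}

\end{document}
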